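\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newcommand{\re}{{\mathbb R}}
\newcommand{\z}{{\mathbb Z}}
\newcommand{\cS}{{\mathcal S}}
\newcommand{\ba}{{\boldsymbol a}}
\newcommand{\bn}{{\boldsymbol n}}
\newcommand{\co}{{\rm co}\,}
\newcommand{\diag}{{\rm diag}}

\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}
\newtheorem{defi}{Definition}
\newenvironment{pf}[1][Proof.]{\noindent{\tt #1}\ }{\hfill$\Box$\medskip}

\title{A short proof of the classification\\ of polyhedral self-affine tiles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A compact set is a self-affine tile if its image under an expanding linear map can be cut into translates of the set itself. Protasov and Zaitseva proved that the self-affine tiles which are finite unions of convex polyhedra are, up to affine equivalence, the direct products of certain explicit unions of segments. We give a short self-contained proof of this theorem. The tile fills a polyhedral cone, and we invert, with respect to convolution, the set of translations of that tiling. The inverse has finite support, which forces the cone to be an orthant and the tile to be a union of lattice cubes. The classification of polyhedral integer attractors follows as well.
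\end{abstract}

\section{Introduction}

A compact set $G\subset\re^d$ of positive measure has a {\em self-affine tiling} if, for some expanding matrix $M$, the set $MG$ is a union of translates of $G$ that overlap only in null sets. Such sets generate Haar bases in $L_2(\re^d)$, see Gr\"ochenig and Madych~\cite{GM}. Typically they are fractals, and one wants to know which of them are polyhedral, with no assumption of convexity or connectedness.

On the line the answer was given by Zaitseva~\cite[Theorem 8]{Zai}. It is closely related to the description, by de Bruijn~\cite{Bruij} and Long~\cite{Long}, of the direct sum decompositions of an interval of integers. Hansen~\cite{Han} and Nathanson~\cite{Nath} showed that the direct summands of a discrete box are direct products. Yang and Zhang~\cite{YZ} proved that a convex polyhedral cone tiled by translates of a compact set must be simple, and that a self-affine tile with a convex polyhedral corner is affinely equivalent to a union of integer cubes. The classification in all dimensions is due to Protasov and Zaitseva~\cite{PZ}.

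The only earlier proof that we know is that of~\cite{PZ}. It has two substantial geometric parts. First, a corner of $G$ is shown to be convex and simple by induction over its faces. This requires induced tilings of the faces, layers over them, and the ``lily lemma''. Second, it invokes the theorem of Yang and Zhang, whose proof contains a long analysis of two-dimensional slices of cones. It is then completed with Nathanson's theorem and the one-dimensional classification.

In this paper both geometric parts are replaced by the use of one formula. If the sets $G+j$, $j\in J$, tile a cone $K$, then
$$
\chi_G=\mu*\chi_K,\qquad\mbox{where $\mu$ is the convolution inverse of }\ \sum_{j\in J}\delta_j .
$$
Differentiating this formula, we see that $\mu$ has finite support. Its Laplace transform then shows that $K$ is simple, whether or not $K$ was assumed convex (Lemma~\ref{l.cone}). Evaluating the same formula at two points shows that $J$ lies in a lattice (Lemma~\ref{l.grid}). The last fact also yields the discrete results, so none of the theorems listed above is used. We need only the triangulation of cones, unique factorization of polynomials, and uniqueness for the Laplace transform.

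The new ingredient is the use of $\mu$ in Lemmas~\ref{l.cone} and~\ref{l.grid}; several other ideas are borrowed. The stationary vertex in Proposition~\ref{p.corner} and the box in Lemma~\ref{l.box} come from~\cite[Proposition 5, Lemma 4]{PZ}. The overlap which ends the proof of Lemma~\ref{l.grid} resembles that in~\cite[Lemma 2]{PZ}. The passage from a self-affine tile to a tiling of a cone, and the statement of Lemma~\ref{l.grid}, are in~\cite{YZ}. The induction in Lemma~\ref{l.discrete} is de Bruijn's. Rationality of the Laplace transform of a cone is classical, see~\cite{Bar}, and see~\cite{ABR} for non-convex polyhedra. Related algebraic methods have been applied to decompositions of $\z_+^d$~\cite{RYZ} and to refinable splines with integer dilation matrices~\cite{DW}.

\section{The main results}

\begin{defi}
A {\em polyhedral set} is a finite union of compact convex polyhedra in $\re^d$ with nonempty interiors.
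\end{defi}

\begin{defi}
Translates of a compact set {\em tile} a set $Y$ if their union is $Y$ and any two of them meet in a null set. A compact set $G$ of positive measure has a {\em self-affine tiling} if there are a real matrix $M$, with all eigenvalues of modulus greater than one, and a finite set $D\subset\re^d$ such that the sets $G+s$, $s\in D$, tile $MG$.
\end{defi}

Equivalently, $G$ is tiled by the sets $M^{-1}(G+s)$, which is the form of the definition used in~\cite{PZ}. The pair $(M,D)$ can be replaced by any of its {\em iterations} $(M^k,D_k)$, where $D_k=D+MD+\dots+M^{k-1}D$.

For positive integers $a,n$, put $\cS(a,n)=\{0,a,\dots,(n-1)a\}$. A {\em chain} is a Minkowski sum
$$
\cS(\ba,\bn)=\cS(a_1,n_1)+\dots+\cS(a_r,n_r),\qquad a_{l-1}n_{l-1}\mid a_l\quad (l=2,\dots,r).
$$
The pair $\ba,\bn$ is {\em admissible} if, in addition, $a_1=n_1=1$ and $a_l,n_l\ge2$ for $l\ge2$. An admissible pair defines the set
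\begin{equation}\label{eq.one}
\cS(\ba,\bn)+[0,1]\ \subset\ \re .
\end{equation}
Its unit segments are pairwise disjoint, since either $r=1$ or all their left ends are multiples of $a_2\ge2$.

\begin{theorem}[Protasov, Zaitseva]\label{th.1}
A polyhedral set in $\re^d$ has a self-affine tiling if and only if it is affinely equivalent to a direct product of $d$ sets of the form~(\ref{eq.one}), each with its own $r$ and its own admissible pair. Such a product is a disjoint union of integer translates of the unit cube.
\end{theorem}

\begin{defi}
A set with a self-affine tiling is an {\em integer attractor} if $M$ can be chosen to be an integer matrix and $D$ to be a complete system of representatives of $\z^d/M\z^d$.
\end{defi}

\begin{theorem}[Protasov, Zaitseva]\label{th.2}
Every polyhedral integer attractor is a parallelepiped.
\end{theorem}

\section{The roadmap of the proofs}

Sufficiency in Theorem~\ref{th.1} is a direct verification. Necessity is proved in Section~5 in five steps.
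\medskip

\noindent{\tt Step 1.} Enlarging $G$ about a suitable vertex, we obtain a tiling of a polyhedral cone $K$, possibly non-convex, by translates of $G$ (Proposition~\ref{p.corner}).
\smallskip

\noindent{\tt Step 2.} The inverse $\mu$ of the set of translations has finite support. Hence the Laplace transform of $K$ is the reciprocal of a polynomial, and $K$ is an orthant (Lemma~\ref{l.cone}). This is the main step.
\smallskip

\noindent{\tt Step 3.} After a rescaling of the axes, the translations are integer and $G$ is a union of integer cubes (Lemma~\ref{l.grid}).
\smallskip

\noindent{\tt Step 4.} Self-affinity implies that $G$ tiles a box (Lemma~\ref{l.box}).
\smallskip

\noindent{\tt Step 5.} Repeating Step 3 shows that a tile of a discrete box is a product of chains (Lemma~\ref{l.discrete}).
\medskip

For Theorem~\ref{th.2} we show in Section~6 that a second cube in $G$ would produce two elements of $D_k$ in the same residue class.

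\section{Notation and preliminary facts}

We write $\chi_X$, $|X|$ and $\co X$ for the indicator, the measure and the convex hull of $X$. The unit mass at $v$ is $\delta_v$, and $\delta=\delta_0$. The vectors $e_1,\dots,e_d$ form the standard basis, and $x\le y$ means that $x_i\le y_i$ for all $i$. A {\em box} is a half-open set $\prod_i[\alpha_i,\beta_i)$, and $I=[0,1)^d$. The notation $X\oplus J=Y$ means that $X+J=Y$ and that every point of $Y$ has exactly one representation $x+j$, with no exceptional null set.

\subsection{Cones}

By a {\em cone} we mean a finite union $K$ of closed convex polyhedral cones with apex $0$ and nonempty interiors, such that the open set
$$
\Omega=\{\xi\in\re^d:\ (\xi,x)>0\ \mbox{ for all } x\in K\setminus\{0\}\}
$$
is nonempty. A cone is {\em simple} if it is spanned by $d$ linearly independent vectors. For $\xi\in\Omega$ let
$$
R(\xi)=\int_Ke^{-(\xi,x)}\,dx .
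$$
Clearly, $R(\xi)>0$ and $R(t\xi)=t^{-d}R(\xi)$ for $t>0$. Recall that two positive measures coincide if their Laplace transforms are finite and equal on a nonempty open set. Derivatives are understood in the sense of distributions.

\begin{prop}\label{p.rational}
For every cone $K$, there are a nonzero polynomial $p$ and a product $L$ of linear forms $(u,\xi)$, $u\in K\setminus\{0\}$, such that
$$
R=p/L\ \mbox{ on }\Omega,\qquad L(\partial)\chi_K=p(\partial)\delta .
$$
\end{prop}

\begin{pf}
Cut $K$ by the hyperplanes bounding its convex constituents and triangulate the pieces. This splits $K$ into finitely many simple cones with disjoint interiors. If one of them, $S$, is spanned by $u_1,\dots,u_d$, and $\Delta=|\det(u_1,\dots,u_d)|$, then the substitution $x=\sum t_iu_i$ gives
$$
\int_Se^{-(\xi,x)}dx=\frac{\Delta}{(u_1,\xi)\cdots(u_d,\xi)},\qquad (u_1,\partial)\cdots(u_d,\partial)\chi_S=\Delta\,\delta .
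$$
Let $L$ be the product of all these denominators and sum over $S$. We have $p\ne0$ because $R>0$.
\end{pf}

\subsection{The inverse of a set of translations}

Let $G\subset K$ be a bounded set of positive measure, let $0\in J\subset K$, and suppose that
\begin{equation}\label{eq.tiling}
\chi_K=\sum_{j\in J}\chi_{G+j}\qquad\mbox{almost everywhere.}
\end{equation}
Comparison of volumes shows that every bounded set contains only finitely many points of $J$. Put $\nu=\sum_{j\in J\setminus\{0\}}\delta_j$ and
\begin{equation}\label{eq.mu}
\mu=\delta-\nu+\nu*\nu-\nu*\nu*\nu+\dots=\sum_v m(v)\,\delta_v .
\end{equation}
Thus $m(v)$ counts the ways to write $v$ as an ordered sum of nonzero elements of $J$, a sum of $k\ge0$ terms being counted with the sign $(-1)^k$. A fixed functional $\xi\in\Omega$ is bounded below on $J\setminus\{0\}$ by a positive constant, and its sublevel sets in $K$ are bounded. Hence only finitely many such sums land in any bounded set. So the series~(\ref{eq.mu}) is locally finite, and $\mu*(\delta+\nu)=\delta$. Equation~(\ref{eq.tiling}) says that $\chi_K=(\delta+\nu)*\chi_G$. Convolving it with $\mu$, we get
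\begin{equation}\label{eq.inv}
\chi_G=\sum_v m(v)\,\chi_{K+v}\qquad\mbox{almost everywhere.}
\end{equation}
All the sums involved are locally finite. If~(\ref{eq.tiling}) holds at every point, then so does~(\ref{eq.inv}).

\section{Proof of Theorem~\ref{th.1}}

\begin{prop}\label{p.corner}
Let a polyhedral set $G$ have a self-affine tiling. After passing to an iteration and moving the origin, we have $0\in D$, and there is a cone $K\supset G$ such that $MK=K$ and the sets $G+j$, $j\in J=\bigcup_kD_k\subset K$, tile $K$.
\end{prop}

\begin{pf}
Let $v$ be a vertex of $\co G$, and write $Mv=v'+s$ with $v'\in G$, $s\in D$. The point $Mv$ is extreme in $\co MG\supset\co G+s$, so $v'$ is also a vertex of $\co G$. The map $v\mapsto v'$ on the finite set of vertices has a cycle. Therefore $M^kv-v\in D_k$ for some vertex $v$ and some $k$. Pass to the $k$th iteration and move the origin to $v$. Now $0$ is a vertex of $\co G$, and $0\in D$. In particular, the sequences $M^kG$ and $D_k$ are increasing.

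In a small ball $U$ about $0$, the polyhedral set $G$ coincides with a cone $K$; the set $\Omega$ is nonempty because $0$ is a vertex of $\co G$. No tile $G+s$ with $s\in D\setminus\{0\}$ contains $0$, since otherwise both $s$ and $-s$ would lie in $MG$, whereas $0$ is extreme in $\co MG$. Hence $MG$ and $G$ coincide near $0$, and $MK=K$. It follows that $M^kG$ coincides with $K$ in $M^kU$. As $M$ is expanding, every point lies in $M^kU$ for all large $k$. Thus $K=\bigcup_kM^kG$, and this set is tiled by the translates $G+j$, $j\in J$. Finally, $J\subset K$ because $0\in G$.
\end{pf}

The next lemma is the heart of the proof. It uses neither self-affinity nor any regularity of $G$.

\begin{lemma}\label{l.cone}
If a cone $K$ and a bounded set $G$ satisfy~(\ref{eq.tiling}), then $\mu$ has finite support and $K$ is simple.
\end{lemma}

\begin{pf}
Apply $L(\partial)$ to~(\ref{eq.inv}). By Proposition~\ref{p.rational},
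$$
L(\partial)\chi_G=\sum_vm(v)\,p(\partial)\delta_v .
$$
Since $p\ne0$, the support of the right-hand side is exactly the locally finite set $\{v: m(v)\ne0\}$. The left-hand side has bounded support, so this set is finite.

Hence $Q(\xi)=\sum_vm(v)e^{-(\xi,v)}$ is an entire function. The Laplace transform of~(\ref{eq.inv}) at the point $t\xi$, where $\xi\in\Omega$ and $t>0$, reads
$$
\int_Ge^{-t(\xi,x)}dx=t^{-d}\,Q(t\xi)\,R(\xi).
$$
As $t\to0$, the left-hand side tends to $|G|$. So $t^{-d}Q(t\xi)$ has the finite limit $|G|/R(\xi)$. This limit must be $q(\xi)$, where $q$ is the homogeneous part of degree $d$ in the Taylor series of $Q$. Thus $qR=|G|$ on $\Omega$, which gives the polynomial identity
$$
p\,q=|G|\,L .
$$
Therefore $q$ is proportional to a product of $d$ linear factors of $L$, and
$$
R(\xi)=\frac{c}{(u_1,\xi)\cdots(u_d,\xi)},\qquad c>0,\quad u_i\in K\setminus\{0\}.
$$
The right-hand side is the Laplace transform of the image of the measure $c\,dt$ on $\re^d_+$ under the map $t\mapsto\sum t_iu_i$. By uniqueness, this image is $\chi_K\,dx$. Comparing supports, we see that $K$ is spanned by $u_1,\dots,u_d$. These vectors are independent, because $K$ has interior points.
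\end{pf}

We return to the set $G$ of Proposition~\ref{p.corner} and choose coordinates in which $K=\re^d_+$. The hyperplanes $x_i=v_i$ through the finitely many points $v$ with $m(v)\ne0$ cut $\re^d$ into half-open cells, and the right-hand side of~(\ref{eq.inv}) is constant on each cell. It equals $\chi_G$ almost everywhere, so it is the indicator of a finite union $H$ of boxes. The sets $G$ and $\overline H$ differ by a null set, and each is the closure of its interior. Hence $G=\overline H$.

Since $MK=K$, the matrix $M$ permutes the coordinate rays. So $M^k$ is diagonal with positive diagonal entries whenever $d!$ divides $k$. Two locally finite sums of indicators of boxes that agree almost everywhere agree everywhere, since near any point $x$ both are constant on $x+\varepsilon I$ for small $\varepsilon>0$. Consequently,
\begin{equation}\label{eq.exact}
H\oplus J=\re^d_+,\qquad H\oplus D_k=M^kH\quad\mbox{if } d!\mid k .
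\end{equation}

\begin{lemma}\label{l.grid}
Let $H\subset\re^d_+$ be any finite union of boxes, let $J\subset\re^d_+$, and suppose that $H\oplus J=\re^d_+$. Put $b_i=\min\{t>0: te_i\notin H\}$ and $B=\diag(b_1,\dots,b_d)$. Then $b_ie_i\in J$ for all $i$, $J\subset B\z^d$, and $H=B(A+I)$ for a finite set $A\subset\z^d_+$.
\end{lemma}

\begin{pf}
Clearly, $0\in H$ and $0\in J$, so the numbers $b_i$ are well defined. Rescale the axes to make all $b_i=1$. In the representation $e_i=x+j$, both terms lie on the $i$th axis, and $j\ne0$. If $j\ne e_i$, then $j\in H$, and $j+0=0+j$ are two representations of one point. Thus $e_i\in J$.

Formula~(\ref{eq.inv}) now holds at every point and takes the form
\begin{equation}\label{eq.sum}
\chi_H(x)=\sum_{v\le x}m(v).
\end{equation}
Suppose that $J\not\subset\z^d$, and take $j\in J\setminus\z^d$ with the least sum of coordinates. Rounding down a non-integer coordinate $j_i$, write $j=j'+te_i$ with $j'_i\in\z$ and $0<t<1$.

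By the choice of $j$, every sum of nonzero elements of $J$ that is $\le j$ consists either of the single term $j$ or of integer terms only. Hence $m(j)=-1$, and all other points $v\le j$ with $m(v)\ne0$ are integer and therefore satisfy $v\le j'$. By~(\ref{eq.sum}), $\chi_H(j)=\chi_H(j')-1$, so $j'\in H$. But then
$$
j'+e_i=(1-t)e_i+j
$$
are two different representations of one point in $H\oplus J$, a contradiction.

Thus $J\subset\z^d$, and $\mu$ is supported on $\z^d$. By~(\ref{eq.sum}), $\chi_H$ is constant on every integer translate of $I$.
\end{pf}

We apply the lemma to the set $H$ in~(\ref{eq.exact}) and rescale the axes so that
\begin{equation}\label{eq.norm}
H=A+I,\qquad 0\in A\subset\z^d_+,\qquad e_1,\dots,e_d\in J\subset\z^d_+ .
\end{equation}

\begin{lemma}\label{l.box}
Let $k$ be a multiple of $d!$ so large that the box $P=M^kI=\prod_i[0,h_i)$ contains $H$. Then $H\oplus C=P$ for some $C\subset D_k$.
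\end{lemma}

\begin{pf}
The set $H$ contains $I$. It does not meet $I+e_i$, which lies in the tile $H+e_i$. Hence $M^kH$ contains $P$ and does not meet $P+h_ie_i$. By~(\ref{eq.exact}), it suffices to show that a tile $H+s$, $s\in D_k$, which meets $P$ is contained in $P$. Note that $s\in P$ for such a tile.

Fix $x\in H$, an index $i$, and $t\in[0,h_i)$. Write $te_i=y+s'$ with $y\in H$, $s'\in D_k$. Both $y$ and $s'$ lie on the segment $[0,h_i)e_i$. Now exchange the translations: the points $x+s'$ and $y+s$ belong to $M^kH$. Each of them is the sum of a point of $P$ and a point of that segment. So each lies in $P\cup(P+h_ie_i)$, and hence in $P$. Adding their $i$th coordinates gives
$$
x_i+s_i+t<2h_i .
$$
Letting $t\to h_i$, we obtain $x_i+s_i\le h_i$. The inequality is strict, because it also applies to the point $x+\varepsilon e_i\in H$ for small $\varepsilon>0$. Thus $x+s\in P$.
\end{pf}

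\begin{remark}{\em
Self-affinity is essential here. The set $\{(0,0),(1,1)\}+I$ tiles $\re^2_+$ with the translations $\{j\in\z^2_+:\min(j_1,j_2)\mbox{ is even}\}$, but it is not a direct product. See~\cite{Niv,RYZ} for all such decompositions.}
\end{remark}

The last lemma is known~\cite{Bruij,Long,Han,Nath}. A short derivation from Lemma~\ref{l.grid} is given in the Appendix. For a vector $N$ of positive integers, put $\Pi(N)=\prod_i\{0,\dots,N_i-1\}$.

\begin{lemma}\label{l.discrete}
If $A,C\subset\z^d_+$ and $A\oplus C=\Pi(N)$, then each of the sets $A$ and $C$ is a direct product of $d$ chains.
\end{lemma}

\begin{pf}[Proof of Theorem~\ref{th.1}.]
{\em Necessity.} By~(\ref{eq.norm}) and Lemma~\ref{l.box}, we have $(A+I)\oplus C=P$ with $C\subset J\subset\z^d_+$. So the numbers $h_i$ are integers, and $A\oplus C=\Pi(h)$. By Lemma~\ref{l.discrete}, $A=A_1\times\dots\times A_d$, where each $A_i$ is a chain. Moreover, $1\notin A_i$, since $e_i\notin H$.

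In the chain $A_i$, delete the progressions of length one; the divisibility conditions are preserved. The differences of the remaining progressions belong to $A_i$, so they are at least $2$. Putting $\cS(1,1)$ in front, we get an admissible pair. Thus $G=\overline H=\prod_i(A_i+[0,1])$ is a product of sets of the form~(\ref{eq.one}).

{\em Sufficiency.} For an admissible pair, let $E_l=\cS(a_1,n_1)+\dots+\cS(a_l,n_l)+[0,1]$. We claim that translates of $E_l$ tile $[0,a_ln_l]$. This is clear for $l=1$. If translates of $E_{l-1}$ tile $[0,a_{l-1}n_{l-1}]$, then they also tile $[0,a_l]$, by divisibility. The same translations applied to $E_l=E_{l-1}+\cS(a_l,n_l)$ tile $[0,a_l]+\cS(a_l,n_l)=[0,a_ln_l]$, which proves the claim.

Hence translates of a product $G$ of sets~(\ref{eq.one}) tile some parallelepiped $\prod_i[0,N_i]$ with integer $N_i\ge1$. They therefore tile $M[0,1]^d$ for the expanding matrix $M=\diag(2N_1,\dots,2N_d)$. The set $MG$ is a disjoint union of translates of $M[0,1]^d$, so it is tiled by translates of $G$ as well. Finally, affine equivalence preserves the existence of a self-affine tiling.
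\end{pf}

\section{Proof of Theorem~\ref{th.2}}

For an integer attractor there is a lattice $\Gamma$, namely $\z^d$, such that $M\Gamma\subset\Gamma$ and all differences of distinct elements of $D$ lie in $\Gamma\setminus M\Gamma$. The existence of such a lattice is preserved by linear changes of coordinates and by moving the origin, which only translates $D$. It is also preserved by iterations. Indeed, a difference $\sum_{l<k}M^l(s_l-s'_l)$ whose first nonzero term has index $l$ lies in $M^l\Gamma\setminus M^{l+1}\Gamma\subset\Gamma\setminus M^k\Gamma$.

So we may work in the coordinates~(\ref{eq.norm}). Since $0\in D_k$, we have $D_k\setminus\{0\}\subset\Gamma\setminus M^k\Gamma$. In particular, $e_1,\dots,e_d\in J\subset\Gamma$, and so $\z^d\subset\Gamma$.

Suppose that some chain $A_i$ has a positive element, and let $c$ be the least one. Then $c\ge2$, and $H$ contains $ce_i$ but no point $te_i$ with $c-1\le t<c$. Take $k$ as in Lemma~\ref{l.box} and write $M^k(ce_i)=y+s$ with $y\in H$, $s\in D_k$. Both terms lie on the $i$th axis and $y\in P$, so $y=M^k(\tau e_i)$ with $0\le\tau<1$. Since $s\in M^kH$, we get $(c-\tau)e_i\in H$, which forces $\tau=0$. Thus $s=M^k(ce_i)$ is a nonzero element of $D_k\cap M^k\Gamma$, a contradiction. Hence all $A_i=\{0\}$, and $G$ is the unit cube in these coordinates. \hfill$\Box$

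\section*{Appendix}

\begin{pf}[Proof of Lemma~\ref{l.discrete}.]
We use induction on $N_1\cdots N_d$. If this product is $1$, then $A=C=\{0\}$. Otherwise $\Pi(N)$ contains some $e_i$, which must belong to $A$ or to $C$. By symmetry, let $e_i\in A$.

Apply Lemma~\ref{l.grid} to $H=A+I$ and $J=C+\diag(N)\,\z^d_+$. The numbers $b_1,\dots,b_d$ are integers, and $b_i\ge2$. The set $J\subset B\z^d$ contains $C$ and all the vectors $N_le_l$. Hence
$$
H=B(A'+I),\qquad C=BC',\qquad N=BN'
$$
for some $A',C'\subset\z^d_+$ and some integer vector $N'$. Applying $B^{-1}$ to the identity $H\oplus C=\prod_l[0,N_l)$, we get $A'\oplus C'=\Pi(N')$. This box has fewer points than $\Pi(N)$, so $A'$ and $C'$ are products of chains.

It remains to note that $A=\Pi(b)+BA'$ and $C=BC'$, and that if $S$ is a chain, then so are $\cS(1,b_l)+b_lS$ and $b_lS$.
\end{pf}

\end{document}
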